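\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\def\Ac{\mathcal{A}} \def\Cc{\mathcal{C}} \def\Dc{\mathcal{D}}
\def\Fc{\mathcal{F}} \def\Lc{\mathcal{L}} \def\Pc{\mathcal{P}}
\def\Wc{\mathcal{W}} \def\Yc{\mathcal{Y}} \def\Zc{\mathcal{Z}}
\def\C{\mathbb{C}} \def\Z{\mathbb{Z}} \def\Hb{\mathbb{H}}
\def\disk{\mathbb{D}} \def\uc{\mathbb{S}^1}
\def\cuc{\mathcal{CU}} \def\phd{\mathrm{PHD}} \def\thu{\mathrm{Th}}
\def\area{\operatorname{area}} \def\res{\operatorname{Res}}
\def\re{\operatorname{Re}} \def\im{\operatorname{Im}}
\def\al{\alpha} \def\be{\beta} \def\ga{\gamma} \def\la{\lambda}
\def\om{\omega} \def\si{\sigma} \def\eps{\varepsilon}
\def\ol{\overline} \def\sm{\setminus} \def\dbar{\bar\partial}
\def\le{\leqslant} \def\ge{\geqslant}

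\begin{document}

\title[Empty rational lamination]
{Cubic polynomials with empty rational lamination: almost every multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cubic polynomial with connected Julia set and empty rational
lamination has a non-repelling fixed point. Conjecturally, it lies in
the closure of the Principal Hyperbolic Domain. We prove this whenever
the multiplier of the fixed point avoids a meager subset of the unit
circle of length zero. For the same multipliers, the Main Cubioid and
the closure of the Principal Hyperbolic Domain have equal slices.
\end{abstract}

\maketitle

\section{Introduction}

We use basic notions of complex dynamics freely; a general reference is
\cite{mil06}.

A polynomial with connected Julia set has \emph{empty rational
lamination} if no two of its external rays with rational arguments land
at the same point. In degree two this can happen only in the filled
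Main Cardioid. In degree three, the interior of the cardioid is replaced
by the \emph{Principal Hyperbolic Domain} $\phd_3$. It consists of
affine classes $[f]$ of cubic polynomials whose critical points both lie
in the immediate basin of one attracting fixed point.

Blokh, Oversteegen and Timorin \cite{bot21} conjectured that no class
with empty rational lamination lies outside $\ol{\phd_3}$; in their
words, the ``gray area'' is empty. They proved the following in support
of this. If a cubic polynomial with empty rational lamination has a
quadratic-like restriction with connected filled Julia set $K^*$, then
its critical point outside $K^*$ is recurrent.

We drop the assumption about a quadratic-like restriction and prove the
conjecture itself for almost every multiplier. A cubic polynomial with
empty rational lamination has a non-repelling fixed point
\cite[Section 2]{bot21}, so it is natural to work in the following
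family.

\begin{dfn}\label{d:slices}
Let $\Fc$ be the space of polynomials
$f_{\la,b}(z)=\la z+bz^2+z^3$. The \emph{slice} $\Fc_\la$ with fixed
$\la$ is identified with the $b$-plane, and $\Cc_\la$ is its
connectedness locus. Let $\Pc$ be the closure in $\Fc$ of the set of
maps with $|\la|<1$ whose critical points both lie in the immediate
basin of $0$, and set $\Pc_\la=\Pc\cap\Fc_\la$. For $|\la|\le 1$, the
slice $\cuc_\la$ of the \emph{Main Cubioid} consists of all
$f\in\Cc_\la$ that have no repelling periodic cutpoints and whose
non-repelling periodic points other than $0$ have multiplier $1$.
\end{dfn}

The Main Cubioid was introduced in \cite{bopt14}, and it is expected
that $\cuc_\la=\Pc_\la$ for all $|\la|\le 1$. Let us recall what is
known. For $|\la|<1$ the equality follows from the work of Roesch
\cite{roe07} and of Petersen and Tan Lei \cite{pt09}. The renormalizable
case is understood for all $\la$. Indeed, Levin \cite{lev20} showed that
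the rest of a filled Julia set can be attached to a connected
polynomial-like Julia set only at (pre)periodic points. Moreover, by
\cite{bot22}, the set $\cuc_\la$ is the union of $\Pc_\la$ and its
bounded complementary domains.

The problem is thus to rule out these domains. They would be queer,
i.e., their polynomials would carry invariant line fields
\cite{bopt18,bot22}. R.~Zhang \cite{zha22} described $\cuc_\la$ for
roots of unity. Yang and R.~Zhang \cite{yz23} settled the problem for
rotation numbers of bounded type, using puzzles and a priori bounds.
These multipliers form a set of length zero. Our main result is as
follows.

\begin{thm}\label{t:main}
There is a set $E\subset\uc$, which is a countable union of compact
sets of length zero, such that the following holds whenever $|\la|\le 1$
and $\la\notin E$.
\begin{enumerate}
\item We have $\cuc_\la=\Pc_\la$.
\item Every $f\in\Cc_\la$ with empty rational lamination belongs to
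$\Pc_\la$. In particular, $[f]\in\ol{\phd_3}$.
\end{enumerate}
\end{thm}

Since $E$ is both null and meager, the theorem covers Lebesgue typical
Siegel multipliers as well as generic Cremer multipliers. We do not
prove that $E$ is empty, which would give the full conjecture, and we
have no arithmetic description of $E$.

The proof needs no a priori bounds at neutral multipliers. If a bounded
complementary domain of $\Pc_{\la_0}$ exists, then, in nearby attracting
slices, it is filled with slowly escaping maps and limbs of high period.
We show that the total area of these is small for most $\la$ on the
circle $|\la|=r$, uniformly as $r\to 1$. To do so, we compare it with a
subharmonic function of $\la$. This requires two facts. First, the
natural holomorphic motion of attracting slices is conformal almost
everywhere on the set where the free critical point is not attracted to
$0$ (Theorem \ref{t:conf}). This is the main step, as the bifurcation
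locus is not known to have zero area. Second, for most $\la$ a definite
part of every capture component moves conformally (Lemma \ref{l:dom}).

Several ideas are borrowed. The passage from attracting multipliers to
almost every neutral one goes back to Yoccoz's proof that almost every
map $\la z+z^2$, $|\la|=1$, is linearizable \cite{yoc95}. Subharmonicity
of area under holomorphic motions is familiar from area distortion
theory \cite{ast94,eh95}. The determinant of Section \ref{s:conf} is a
cubic version of that of Levin, Sodin and Yuditskii \cite{lsy91}, and we
locate its zeros by the contraction argument of Tsujii \cite{tsu00} and
Levin \cite{lev02}. Lemma \ref{l:dom} is an inequality of the type
studied by Luecking \cite{lue81}.

\section{Preliminaries: cubic parameter slices}\label{s:prelim}

\subsection{The Main Cubioid}
For a compact set $X\subset\C$, let $\thu(X)$ be the union of $X$ and
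all bounded components of $\C\sm X$. We rely on two known theorems.

\begin{thm}[{\cite[Theorems 1.10 and 1.12]{bot22}}]\label{t:bot}
Let $|\la|\le 1$. Then $\cuc_\la=\thu(\Pc_\la)$. Every
$f\in\Cc_\la\sm\thu(\Pc_\la)$ has two distinct periodic external rays
with a common landing point.
\end{thm}

\begin{thm}[\cite{roe07,pt09}]\label{t:roe}
If $|\la|<1$, then $\Pc_\la$ is a closed Jordan disk.
\end{thm}

\subsection{Attracting slices}\label{ss:attr}
Let $0<|\la|<1$. Set $Q_\la(z)=\la z+z^2$, let $c=-\la/2$ be its
critical point, and let $B_\la$ be the basin of $0$. Normalize the
Koenigs function $\phi_\la:B_\la\to\C$ by $\phi_\la(c)=1$. Its inverse
branch $\psi_\la$ fixing $0$ extends to an embedding
$\ol\disk\to B_\la$ that is conformal in $\disk$ and takes $1$ to $c$
\cite[\S 8]{mil06}. Set $\Delta_\la=\psi_\la(\disk)$. This disk is
forward invariant and contains the points $Q^n_\la(c)$, $n\ge 1$.

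Set $\Lambda_\la=\C\sm\Pc_\la$. By Theorem \ref{t:roe}, this is a
connected open set. For $b\in\Lambda_\la$, write $g=f_{\la,b}$, and let
$B$ be the immediate basin of $0$. Then $g$ has one critical point
$\om_1$ in $B$ and one critical point $\om_2$ outside $B$. The map
$g|_B$ is modeled by a quadratic Blaschke product, which is determined
by $\la$. Hence there is a unique conformal conjugacy
$\kappa_b:B\to B_\la$ between $g$ and $Q_\la$. The points $\om_i$ and
the map $\kappa_b$ depend holomorphically on $(\la,b)$.

Let $\Ac_\la$ be the set of $b\in\Lambda_\la$ for which the orbit of
$\om_2$ converges to $0$. Its components are called \emph{capture
components}. The next lemma is standard (cf.\ \cite{mil12,roe07}).

\begin{lem}\label{l:capture}
Let $\Wc$ be a capture component. The least $k$ with $g^k(\om_2)\in B$
is constant on $\Wc$, and $\Phi_\Wc(b)=\kappa_b(g^k(\om_2))$ is a
conformal isomorphism $\Wc\to B_\la$.
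\end{lem}

\begin{proof}
Maps in $\Wc$ are hyperbolic, so $k$ is constant and $\Phi_\Wc$ is
holomorphic. Fix $b\in\Wc$. Let $W_0$ and $W_1$ be the Fatou components
containing $\om_2$ and $g(\om_2)$; then $g^{k-1}:W_1\to B$ is conformal.
Take a quasiconformal self-map $s$ of $W_1$ equal to the identity off a
compact set, and replace $g$ with $s\circ g$ on $W_0$. Every orbit
visits $W_0$ at most once. Hence the new map is conjugate to a
polynomial in $\Fc_\la$ by a quasiconformal map that is conformal on the
forward orbit of $W_1$. The value of $\Phi_\Wc$ at this polynomial is
$\kappa_b\circ g^{k-1}\circ s\circ g(\om_2)$. Varying $s$ continuously,
we obtain a section of $\Phi_\Wc$ through $b$ over any hyperbolic disk
centered at $\Phi_\Wc(b)$. Thus $\Phi_\Wc$ is a covering of the simply
connected domain $B_\la$.
\end{proof}

\section{The Branner--Hubbard motion}\label{s:bh}

We recall the attracting version \cite{pt06} of the wringing
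construction of \cite{bh88}. Let $\Hb$ be the upper half-plane, and set
$\la(\tau)=e^{2\pi i\tau}$ for $\tau\in\Hb$. Take $\si\in\Hb$ and any
$g=f_{\la(\si),b}$. Let $\phi$ be a Koenigs function of $g$, defined on
the entire basin of $0$. Set
$$
\mu_g=\frac{\phi\,\ol{\phi'}}{\ol\phi\,\phi'}\quad\text{on the basin of }0,
\qquad \mu_g=0\quad\text{elsewhere}.
$$
This is a $g$-invariant Beltrami coefficient. For $\tau\in\Hb$, put
$\eps=(\tau-\si)/(\tau-\ol\si)\in\disk$. Let $h$ be the quasiconformal
map with Beltrami coefficient $\eps\mu_g$ such that $h(0)=0$ and
$h(z)=z+O(1)$ at infinity. In the coordinate $\log\phi$, it acts as the
real linear map that fixes $2\pi i$ and takes $2\pi i\si$ to
$2\pi i\tau$. Therefore $h\circ g\circ h^{-1}=f_{\la(\tau),b'}$ for some
$b'$, and we define $H_{\si,\tau}(b)=b'$.

Composing the linear maps, we see that
\begin{equation}\label{e:group}
H_{\tau,\tau'}\circ H_{\si,\tau}=H_{\si,\tau'},\qquad H_{\si,\si}=\mathrm{id}.
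\end{equation}
Also, $H_{\si,\tau}(b)$ is holomorphic in $\tau$ by \cite{ab60}. So
$H_{\si,\tau}$ is a holomorphic motion of $\C$. By the $\la$-lemma
\cite{mss83,br86}, it is jointly continuous, each $H_{\si,\tau}$ is
quasiconformal, and its Beltrami coefficient $\nu_{\si,\tau}\in L^\infty$
is holomorphic in $\tau$. The map
$\tau\mapsto\partial H_{\si,\tau}\in L^2_{loc}$ is holomorphic too, since
it is locally bounded and holomorphic in the sense of distributions.

The conjugacy $h$ respects B\"ottcher coordinates. Thus the motion
preserves escape rates of critical points and the landing pattern of
external rays. It also preserves the families $\Pc_\la$ (by continuity),
$\Lambda_\la$ and $\Ac_\la$.

\begin{thm}\label{t:conf}
For all $\si,\tau\in\Hb$, we have $\dbar H_{\si,\tau}=0$ almost
everywhere on $\Lambda_{\la(\si)}\sm\Ac_{\la(\si)}$.
\end{thm}

We deduce this from an infinitesimal statement, which is proved in
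Section \ref{s:conf}. Below, $dA$ is the area element.

\begin{prop}\label{p:inf}
Fix $\la$ with $0<|\la|<1$, and set
$$
\be(b)=\int_\C\frac{\mu_g(z)}{z}\,dA(z),\qquad g=f_{\la,b}.
$$
The distribution $\dbar\be$ is a locally bounded function on
$\Lambda_\la$ that vanishes almost everywhere on $\Lambda_\la\sm\Ac_\la$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:conf}]
Write $h(z)=z+h_0+O(1/z)$ at infinity. Comparing the coefficients of
$z^2$ in $h\circ g=f_{\la(\tau),b'}\circ h$ gives $b'=b-3h_0$. By the
variation formula for the Beltrami equation,
$h_0=\eps\be(b)/\pi+O(\eps^2)$. Hence $\partial_\tau H_{\si,\tau}$ at
$\tau=\si$ is a constant multiple of $\be$. Differentiate the equation
$\dbar H_{\si,\tau}=\nu_{\si,\tau}\,\partial H_{\si,\tau}$ at $\tau=\si$.
By Proposition \ref{p:inf}, the derivative
$\partial_\tau\nu_{\si,\tau}|_{\tau=\si}$ vanishes almost everywhere on
$\Lambda_{\la(\si)}\sm\Ac_{\la(\si)}$.

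Now take any $\tau_1\in\Hb$. By \eqref{e:group} and the chain rule for
Beltrami coefficients, $\partial_\tau\nu_{\si,\tau}|_{\tau=\tau_1}$ is a
bounded function times
$(\partial_\tau\nu_{\tau_1,\tau}|_{\tau=\tau_1})\circ H_{\si,\tau_1}$.
Quasiconformal maps preserve null sets, so this product vanishes almost
everywhere on $\Lambda_{\la(\si)}\sm\Ac_{\la(\si)}$. Thus the restriction
of $\nu_{\si,\tau}$ to this set is constant in $\tau$, and it is zero
for $\tau=\si$.
\end{proof}

\section{Entire functions without zeros in the disk}\label{s:entire}

If a polynomial $F$ of degree $k$ has no zeros in $\disk$, then
$t^k|F(1)|\le|F(t)|$ for $0\le t<1$. We need a version of this for
functions that only grow like polynomials of degree $k$.

\begin{lem}\label{l:entire}
Fix $M\ge 1$ and constants $C_R\ge 1$, one for each $R\ge 1$. There are
a constant $C$ and a connected open set $\Omega$ with
$[0,1)\subset\Omega\subset\disk$ such that the following holds for all
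$k\ge 1$. Suppose that an entire function $F$ has no zeros in $\disk$, and
$$
\max_{|t|\le R}|F(t)|\le C_R(MR)^k|F(0)|\qquad\text{for all }R\ge 1.
$$
Then $|t|^k|F(1)|\le C|F(t)|$ for all $t\in\Omega$.
\end{lem}

\begin{proof}
Assume that $F(0)=1$ and $F(1)\ne 0$, and set $N=\log|F|$. Constants
below do not depend on $k$ or $F$. We must bound the function
$$
I(t)=N(1)-N(t)+k\log|t|
$$
from above. We have $N\le C'k$ on $\ol\disk$. Harnack's inequality for
$C'k-N$ gives
\begin{equation}\label{e:harnack}
|N(t)|+|\nabla N(t)|\le C(r)k\qquad\text{for }|t|\le r<1.
\end{equation}
In particular, $I\le 0$ on a fixed disk $|t|<t_0$.

Choose a large $R\ge M^4$. The function $u=\log(C_R(MR)^k)-N$ is
non-negative in the disk $|t|<R$. It is the sum of a non-negative
harmonic function and the Green functions
$$
G_\zeta(t)=\log\left|\frac{R^2-\ol\zeta t}{R(t-\zeta)}\right|,
$$
where $\zeta$ runs through the zeros of $F$ with $1\le|\zeta|<R$. We
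claim that each summand $w$ satisfies
\begin{equation}\label{e:summand}
-w'(t)\le\frac{0.6\,w(0)}{t\log R}\qquad\text{for }0<t<1.
\end{equation}
If $w$ is harmonic in the disk $|t|<R^{1/10}$, then
$|\nabla w|=O(R^{-1/10})\,w(0)$ on $\disk$, and \eqref{e:summand}
follows since $R$ is large. Otherwise $w=G_\zeta$ with
$|\zeta|<R^{1/10}$. Then $w(0)\ge 0.9\log R$, and
$$
-w'(t)=\re\frac1{t-\zeta}+\re\frac{\ol\zeta}{R^2-\ol\zeta t}
\le\frac1{t+|\zeta|}+\frac1R\le\frac1{2t}+\frac1R,
$$
which again gives \eqref{e:summand}.

Since $0.6\log(MR)\le\frac34\log R$, summing \eqref{e:summand} yields
$N'(t)\le(\frac34k+C'')/t$. Integrating, we obtain
$I(t)\le C'''-\frac k4\log\frac1t$ for $t\in[t_0/2,1)$. By
\eqref{e:harnack}, the inequality $I\le C'''$ then holds on a disk
around each such $t$, of a radius independent of $k$ and $F$. Let
$\Omega$ be the union of these disks and the disk $|t|<t_0$.
\end{proof}

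\section{Conformality}\label{s:conf}

In this section we prove Proposition \ref{p:inf}. We approximate $\be$
by functions $\be_m$ that are holomorphic near $\Lambda_\la\sm\Ac_\la$.
Then we show that the Abel means of the functions $\dbar\be_m$ are
uniformly bounded.

Fix $\la$ and a disk $\Dc$ with $\ol\Dc\subset\Lambda_\la$. Constants
in this section do not depend on $b\in\Dc$. Fix a round disk $V$ such
that $K(g)\subset g^{-1}(V)\subset V$ for all $b\in\ol\Dc$. Let $\phi$
be the Koenigs function of $g$ with $\phi(\om_1)=1$. Set
$\psi=\kappa_b^{-1}\circ\psi_\la$ and $\Delta=\psi(\disk)$. For $i=1,2$,
write
$$
a_{i,n}=g^n(\om_i),\qquad v_i=g(\om_i),\qquad d_{i,n}=1/(g^n)'(v_i).
$$
If $v_i$ is attracted to $0$, set $u_i=\phi(v_i)/\phi'(v_i)$. The
functional equation of $\phi$ implies that
\begin{equation}\label{e:u}
d_{i,n}\,\phi(a_{i,n+1})/\phi'(a_{i,n+1})=u_i .
\end{equation}
On $\Ac_\la$, let $\ell'$ denote the derivative of $\log\phi(v_2)$ with
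respect to $b$.

Let $\Sigma_m$ be the set of $b\in\Dc$ for which the points $0$ and
$a_{i,n}$, where $i=1,2$ and $0\le n\le m$, are not all distinct. Any
such coincidence makes the orbit of $\om_2$ bounded. As $\Lambda_\la$ is
connected and $\om_2$ escapes for large $b$, the set $\Sigma_m$ is
finite. Call $b$ \emph{generic} if it belongs to no $\Sigma_m$.

\subsection{The transfer operator}
Consider the operator
$$
\Lc q(z)=\sum_{g(y)=z}\frac{q(y)}{g'(y)^2}.
$$
By the change of variables, its norm on $L^1(V)$ is at most $1$, and
\begin{equation}\label{e:betam}
\be_m(b):=\int_{g^{-m}(\Delta)}\frac{\mu_g}{z}\,dA
=\int_\Delta\mu_g\,\Lc^m(1/z)\,dA.
\end{equation}
The functions $\be_m$ are uniformly bounded and converge to $\be$
pointwise.

Set $e_a(z)=\frac1{z-a}-\frac1z$. Let $p_1$, $p_2$ be the linear
combinations of $z$ and $z^2$ with $p_l(\om_i)=\delta_{il}$. For a
non-critical point $a$, apply the residue theorem to the forms
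$$
\frac{dy}{(y-a)\,g'(y)\,(g(y)-z)}\qquad\text{and}\qquad\frac{dy}{(y-a)\,g'(y)}.
$$
This gives
$$
\Lc\frac1{z-a}=\frac{e_{g(a)}}{g'(a)}+\sum_l\frac{e_{v_l}}{g''(\om_l)(\om_l-a)}.
$$
Since $e_0=0$ and $g'(z)=3(z-\om_1)(z-\om_2)$, it follows that
\begin{equation}\label{e:L}
\Lc\frac1z=\sum_l\frac{e_{v_l}}{\om_lg''(\om_l)},\qquad
\Lc e_a=\frac1{g'(a)}\Big(e_{g(a)}-\sum_lp_l(a)\,e_{v_l}\Big).
\end{equation}
By induction, for $m\ge 1$ and $b\notin\Sigma_m$,
\begin{equation}\label{e:Lm}
\Lc^m\frac1z=\sum_{i}\sum_{n=0}^{m-1}r_{i,m-n}\,d_{i,n}\,e_{a_{i,n+1}}.
\end{equation}
Here the functions $r_{i,j}$ are holomorphic on $\Dc\sm\Sigma_j$ and are
defined by
\begin{equation}\label{e:rec}
r_{l,1}=\frac1{\om_lg''(\om_l)},\qquad
r_{l,m+1}=-\sum_i\sum_{n=1}^{m}r_{i,m+1-n}\,d_{i,n}\,p_l(a_{i,n}).
\end{equation}

For $b\in\Ac_\la$, let $n_0$ be the least integer with
$a_{2,n_0}\in\Delta$.

\begin{lem}\label{l:gamma}
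The function $\be_m$ is locally Lipschitz on $\Dc\sm\Sigma_m$. Almost
everywhere on this set, $\dbar\be_m$ equals the function $\ga_m$ given by
$$
\ga_m=-\pi\,u_2\,\ol{\ell'}\sum_{n=n_0-1}^{m-1}r_{2,m-n}\quad\text{on }\Ac_\la,
\qquad\ga_m=0\quad\text{off }\Ac_\la.
$$
\end{lem}

\begin{proof}
Let $q$ be a rational function with simple poles. Substituting
$z=\psi(w)$ and integrating over the circles $|w|=r$, we get
\begin{align*}
\int_\Delta\mu_g\,q\,dA
&=\int_0^1\frac{dr}{ir}\oint_{|w|=r}w\,q(\psi(w))\,\psi'(w)^2\,dw\\
&=2\pi\sum_{a\in\Delta\sm\{0\}}\frac{\phi(a)}{\phi'(a)}\,\res_aq\,\log\frac1{|\phi(a)|}.
\end{align*}
By \eqref{e:u}, \eqref{e:betam} and \eqref{e:Lm}, it follows that
$$
\be_m=2\pi\sum u_i\,r_{i,m-n}\log\frac1{|\la^n\phi(v_i)|},
$$
where the sum is over all $i$ and $0\le n<m$ with $a_{i,n+1}\in\Delta$.
The terms with $i=1$ are always present. They are holomorphic, since
$\phi(v_1)=\la$.

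Consider a term with $i=2$, extended by zero where it is absent. It
vanishes near any parameter with $a_{2,n+1}\notin\ol\Delta$. Near any
other parameter outside $\Sigma_m$, it is a holomorphic function times
$\Upsilon(\kappa_b(a_{2,n+1}))$, where $\Upsilon=-\log|\phi_\la|$ on
$\Delta_\la$ and $\Upsilon=0$ elsewhere. The function $\Upsilon$ is
locally Lipschitz away from $0$. The gradient of a Lipschitz function
vanishes almost everywhere on its zero set. It remains to note that
$\dbar\log|\phi(v_2)|=\ol{\ell'}/2$.
\end{proof}

\subsection{The determinant}
In this subsection $b\in\Dc\cap\Ac_\la$ is generic. Then $|a_{i,n}|$ is
comparable to $|\la|^n$ and $|d_{i,n}|$ to $|\la|^{-n}$, with factors
depending on $b$. For $|t|<1$ and a polynomial $p$ with $p(0)=0$, we can
therefore set
$$
\Theta_i(p)=\sum_{n\ge 0}t^n\,d_{i,n}\,p(a_{i,n}).
$$
Define the following holomorphic functions of $t\in\disk$:
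$$
S_i=\Theta_i(z),\qquad T_i=\Theta_i(z^2),\qquad D=S_1T_2-S_2T_1.
$$

\begin{lem}\label{l:det}
The function $D$ has no zeros in $\disk$. For $|t|<1$,
\begin{equation}\label{e:abel}
\ga^t:=(1-t)\sum_{m}t^m\ga_m=-\frac\pi3\,u_2\,\ol{\ell'}\;t^{n_0}\,\frac{S_1(t)}{D(t)}.
\end{equation}
\end{lem}

\begin{proof}
The norm of $e_a$ in $L^1(V)$ is $O(|a|\log(1/|a|))$ as $a\to 0$. Hence
the series $q_i=\sum_{n\ge 0}t^nd_{i,n}e_{a_{i,n+1}}$ converge in
$L^1(V)$. By \eqref{e:L},
$$
q_i-t\Lc q_i=\sum_l\Theta_i(p_l)\,e_{v_l}.
$$
If $D(t)=0$, then the matrix $(\Theta_i(p_l))$ is singular. So there is
$(x_1,x_2)\ne(0,0)$ such that $q=x_1q_1+x_2q_2$ satisfies $q=t\Lc q$. As
$|t|<1$ and $\|\Lc\|\le 1$, we get $q=0$. However, $q$ is meromorphic in
$\C\sm\{0\}$ with residue $x_i$ at $v_i$, a contradiction.

Set $y_i=\sum_{j\ge 1}r_{i,j}t^j$. Relations \eqref{e:rec} say that
$$
\sum_iy_i\,\Theta_i(p_l)=\frac t{\om_lg''(\om_l)}
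$$
as formal power series. Substitute $z=\sum\om_lp_l$ and
$z^2=\sum\om_l^2p_l$, and use $\sum 1/g''(\om_l)=0$ and
$\sum\om_l/g''(\om_l)=1/3$. We obtain
$$
y_1S_1+y_2S_2=0,\qquad y_1T_1+y_2T_2=t/3.
$$
Hence $y_2=tS_1/(3D)$, and this series converges in $\disk$. By the
definition of $\ga_m$, we have $\ga^t=-\pi u_2\ol{\ell'}\,t^{n_0-1}y_2$.
\end{proof}

\begin{lem}\label{l:at1}
We have $(1-t)D(t)\to u_1u_2\ell'/\la$ as $t\uparrow 1$.
\end{lem}

\begin{proof}
By \eqref{e:u}, we have $d_{i,n}a_{i,n+1}\to u_i$. Hence
$(1-t)S_i\to u_i/\la$, while the series $T_i$ converge at $t=1$.

Set $\xi=(\partial_b\phi)/\phi'$. Differentiating $\phi\circ g=\la\phi$
in $b$ gives $g'(z)\xi(z)=z^2+\xi(g(z))$. Iterate this relation along
the orbit of $v_i$. Since $\xi(0)=0$, we get
$\om_i^2+\xi(v_i)=T_i(1)+\xi'(0)u_i$. As $dv_i/db=\om_i^2$, this means
that
$$
\frac d{db}\log\phi(v_i)=\frac{T_i(1)}{u_i}+\xi'(0).
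$$
The left side is $0$ for $i=1$ and $\ell'$ for $i=2$. Therefore
$u_1u_2\ell'=u_1T_2(1)-u_2T_1(1)$, and the lemma follows.
\end{proof}

Fix a domain $U_\la$ with $\ol{\Delta_\la}\subset U_\la\Subset B_\la$,
and set $U=\kappa_b^{-1}(U_\la)$. Let $k$ be the least integer with
$a_{2,k}\in U$. Then $1\le k\le n_0$. Set
$$
\Pi(t)=\prod_{j\ge 1}(1-t\la^j),\qquad F(t)=(1-t)\,\Pi(t)^2D(t).
$$

\begin{lem}\label{l:growth}
The function $(1-t)S_1$ is bounded on $\disk$, uniformly in $b$. The
function $F$ is entire. There are constants $M$ and $C_R$, independent
of $b$, such that $|F(t)|\le C_R(MR)^k|F(0)|$ whenever $R\ge 1$ and
$|t|\le R$. The constant $M$ does not depend on $R$.
\end{lem}

\begin{proof}
We split the proof into three steps.

\smallskip\noindent\textbf{Step 1.} \emph{There is $M_0\ge 1$ such that
$|d_{2,n}|\le M_0^k$ for $0\le n<k$.}

Let $W_j$ be the Fatou component containing $a_{2,j}$, and let
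$1\le j<k$. If $W_j\ne B$, then $W_j$ contains no critical points, so
$g:W_j\to W_{j+1}$ is a hyperbolic isometry. If $W_j=B$, then
$a_{2,j}\notin U$ is at a definite hyperbolic distance from $\om_1$.
Since $g:B\to B$ is proper of degree two, its hyperbolic derivative at
$a_{2,j}$ is then at least some constant $c_0\in(0,1)$. Thus
$g^{k-1}:W_1\to B$ has hyperbolic derivative at least $c_0^k$ at $v_2$.

The hyperbolic density of $W_1\subset V$ is bounded below, and that of
$B$ is bounded above on $U$. Hence
$|(g^{k-1})'(v_2)|\ge\mathrm{const}\cdot c_0^k$. As $g'$ is bounded on
$V$, the claim follows.

\smallskip\noindent\textbf{Step 2.} \emph{Continuation in $t$.}

For a polynomial $p$ with $p(0)=0$, set
$$
\eta_p(a)=\sum_{n\ge 0}\frac{t^n\,p(g^n(a))}{(g^{n+1})'(a)}.
$$
Then $\Theta_i(p)=p(\om_i)+t\eta_p(v_i)$, and
\begin{equation}\label{e:eta}
g'(a)\,\eta_p(a)=p(a)+t\,\eta_p(g(a)).
\end{equation}
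Expand $p(\psi(w))/\psi'(\la w)=\sum_{j\ge 1}c_jw^j$ in $\disk$. For
$a=\psi(w)$, we have
$(g^{n+1})'(a)=\la^{n+1}\psi'(\la^{n+1}w)/\psi'(w)$, and so
$$
\eta_p(a)=\frac{\psi'(w)}{\la}\sum_{j\ge 1}\frac{c_jw^j}{1-t\la^{j-1}}.
$$
Note that $c_1=0$ if $p=z^2$. Thus $(1-t)\Pi\,\eta_z$ and
$\Pi\,\eta_{z^2}$ are holomorphic in $(b,t,a)$ for all
$b\in\Lambda_\la$, $t\in\C$ and $a\in\Delta$. Taking $a=v_1$, we see
that $(1-t)\Pi S_1$ and $\Pi T_1$ are holomorphic on
$\Lambda_\la\times\C$. This proves the first claim of the lemma.

Consider the polynomial
$$
P(z)=(1-t)\,\Pi(t)^2\big(S_1(t)\,z^2-T_1(t)\,z\big).
$$
It satisfies $\Theta_1(P)=0$ and $\Theta_2(P)=F$. By the above, its
coefficients, as well as $\eta_P(a)$ for $a\in\Delta$, are holomorphic
for all $b\in\Lambda_\la$ and $t\in\C$. Use \eqref{e:eta} to extend
$\eta_P$ successively to the sets $B\cap g^{-n}(\Delta)$. The only zero
of $g'$ in $B$ is the simple zero $\om_1$, and there the right side of
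\eqref{e:eta} equals $\Theta_1(P)=0$. Hence $\eta_P(a)$ is holomorphic
in $(b,t,a)$ for all $a\in B$. In particular, it is bounded for
$b\in\ol\Dc$, $|t|\le R$ and $a\in\ol U$ by a constant depending on $R$.

\smallskip\noindent\textbf{Step 3.} \emph{The estimate.}

Splitting the series $\Theta_2(P)$ at $n=k$, we obtain
$$
F(t)=\sum_{n=0}^{k-1}t^n\,d_{2,n}\,P(a_{2,n})+t^k\,d_{2,k-1}\,\eta_P(a_{2,k}).
$$
By Steps 1 and 2, the function $F$ is entire, and for $|t|\le R$ each of
the $k+1$ terms is at most $(M_0R)^k$ times a constant depending on $R$.
Finally, $F(0)=\om_1\om_2(\om_2-\om_1)$ is bounded away from zero on
$\Dc$. So we can take $M=2M_0$.
\end{proof}

\subsection{Proof of Proposition \ref{p:inf}}
The functions $\Pi$ and $u_1=\la\psi'(\la)$ are bounded away from $0$
and $\infty$ on $\ol\disk$ and $\Dc$, respectively. By Lemma
\ref{l:at1}, we have $|u_2\ell'|\le C|F(1)|$. By \eqref{e:abel}, Lemma
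\ref{l:growth} and the inequality $k\le n_0$, it follows that
$$
|\ga^t(b)|\le C\,|t|^k\,\frac{|F(1)|}{|F(t)|}
$$
for generic $b\in\Dc\cap\Ac_\la$ and $|t|<1$. Set $\ga^t=0$ off
$\Ac_\la$. Lemmas \ref{l:det} and \ref{l:growth} allow us to apply Lemma
\ref{l:entire}. We obtain a connected open set $\Omega\supset[0,1)$ such
that
\begin{equation}\label{e:bound}
\|\ga^t\|_{L^\infty(\Dc)}\le C\qquad\text{for all }t\in\Omega.
\end{equation}

Choose $t_1>0$ such that $\Omega$ contains the disk $|t|\le t_1$. By
Cauchy's estimates, $|\ga_m|\le Ct_1^{-m}$ almost everywhere. Since
$\be_m$ is bounded and $\Sigma_m$ is finite, Lemma \ref{l:gamma} implies
that $\dbar\be_m=\ga_m$ as distributions on all of $\Dc$. Set
$\be^t=(1-t)\sum_mt^m\be_m$. Then $\dbar\be^t=\ga^t$ for $|t|<t_1$. When
paired with a test function, both sides are holomorphic in $t\in\Omega$,
the right side by \eqref{e:bound}. Hence $\dbar\be^t=\ga^t$ for all
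$t\in\Omega$.

As $t\uparrow 1$, the functions $\be^t$ converge to $\be$ pointwise and
boundedly. Thus $\dbar\be$ is a weak-$*$ limit of uniformly bounded
functions that vanish off $\Ac_\la$. Since $\Dc$ was arbitrary, this
proves the proposition. \qed

\section{Bubbles}\label{s:bubbles}

The motion $H_{\si,\tau}$ is not conformal on capture components. There
we use a different motion, defined only on a subset. By Lemma
\ref{l:capture}, it suffices to describe it in the quadratic basin
$B_\la$.

Let $\Delta'_\la=2c-\Delta_\la$ be the reflection of $\Delta_\la$ in the
critical point. The map $Q_\la$ is injective on $\Delta_\la$, so the two
disks are disjoint. Both of them map into $\Delta_\la$.

\begin{dfn}\label{d:bubble}
A \emph{bubble} is either $\Delta_\la$ or a component of
$Q_\la^{-n}(\Delta'_\la)$ for some $n\ge 0$. Let $G_\la\subset B_\la$ be
the union of all bubbles.
\end{dfn}

Bubbles are pairwise disjoint. The critical values of $Q_\la^n$ lie in
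$\Delta_\la$, so all branches of $Q_\la^{-n}\circ(2c-\psi_\la)$ with
$\la=\la(\tau)$ are well defined on $\Hb\times\disk$. Thus the bubbles
are the images of $\disk$ under a countable family of conformal maps
$\chi_\tau$, each of which is holomorphic in $\tau\in\Hb$.

For $0<\delta<1$, call $\la=\la(\tau)$ \emph{$\delta$-thick} if
$|q\tau-p|^2\ge\delta\im\tau$ for all $(p,q)\in\Z^2\sm\{(0,0)\}$.

\begin{lem}\label{l:thick}
On each circle $|\la|=r$ with $e^{-2\pi}<r<1$, the multipliers that are
not $\delta$-thick have normalized length at most $2\delta$.
\end{lem}

\begin{proof}
Let $\tau=x+iy$ with $0<y<1$. If $|q\tau-p|^2<\delta y$ with $q\ge 0$,
then $1\le q<\sqrt{\delta/y}$ and $|qx-p|<\sqrt{\delta y}$. For each such
$q$, these $x$ occupy a part of $[0,1)$ of length at most
$2\sqrt{\delta y}$.
\end{proof}

\begin{lem}\label{l:dom}
There is $K(\delta)\ge 1$ such that
$$
\area\Psi(B_\la)\le K(\delta)\area\Psi(G_\la)
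$$
for every $\delta$-thick $\la$ and every univalent map $\Psi:B_\la\to\C$.
\end{lem}

\begin{proof}
In this proof, $Q$, $\phi$, $\psi$, $\Delta$ and $\Delta'$ stand for the
quadratic objects with subscript $\la$. Set $L=2\pi i(\Z+\tau\Z)$ and
$B^*=B_\la\sm\phi^{-1}(0)$. Let $\varpi:B^*\to\C/L$ be the map induced
by $\log\phi$; then $\varpi\circ Q=\varpi$. The sets $Q^{-n}(\Delta)$
exhaust $B_\la$, and $\phi$ maps them properly onto round disks of radii
$|\la|^{-n}$. The critical points of $\phi$ are $c$ and its iterated
preimages, and they are simple. Hence $\varpi$ is a branched covering
that is ramified only over $0$, with local degrees at most two. The
fiber $\Gamma=\varpi^{-1}(0)$ is the grand orbit of $c$.

Pull the flat metric back to $B^*$. Let $s$ be the length of a shortest
nonzero vector of $L$. For $y\in\Gamma$, let $N_y$ be the flat ball of
radius $s/4$ around $y$. We claim that $N_y\cap G_\la$ contains a flat
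half-disk $N_y'$ of radius $s/4$ centered at $y$. For $y=Q^j(c)$ with
$j\ge 0$, take
$$
\psi\big(\{\la^je^\zeta:\ |\zeta|<s/4,\ \re\zeta<0\}\big)\subset\Delta.
$$
Reflecting, we get half-disks in $\Delta'$ centered at the points
$2c-Q^j(c)$, $j\ge 0$. Every other point of $\Gamma$ is an iterated
preimage of one of the latter points, and we pull the half-disk back.
This proves the claim.

The Voronoi cell of $L$ at $0$ is convex and contains the disk of radius
$s/2$. By thickness, its area is at most $s^2/\delta$. Hence it lies in
the disk of radius $2s/\delta$. Up to a null set, $B^*$ is tiled by
lifts $X_y$ of this cell, one for each $y\in\Gamma$. Each $X_y$ covers
the cell once or twice and contains $N_y$.

Let $\rho=|\Psi'\phi/\phi'|$ be the derivative of $\Psi$ in the flat
metric. Every $x\in X_y\sm N_y$ is the center of an embedded flat disk
of radius $s/4$ without cone points. By Koebe's theorem,
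$|\nabla\log\rho(x)|\le C/s$ with an absolute constant $C$. Fix
$x_0\in\partial N_y$. We can join $x$ to $x_0$ within $X_y\sm N_y$ by a
radial segment and an arc of $\partial N_y$, of total length at most
$2s/\delta+\pi s$. Therefore
$$
\area\Psi(X_y\sm N_y)\le K_1(\delta)\,s^2\rho(x_0)^2.
$$
The flat ball of radius $s/2$ around $y$ is uniformized either by the
flat coordinate or by its square root. Koebe's theorem in this chart
shows that $\area\Psi(N_y)$, $\area\Psi(N'_y)$ and $s^2\rho(x_0)^2$ are
comparable, with absolute constants. Thus
$\area\Psi(X_y)\le K(\delta)\area\Psi(N'_y)$. The half-disks $N'_y$ are
pairwise disjoint, and it remains to sum over $y\in\Gamma$.
\end{proof}

\section{Main theorem}\label{s:mt}

We sort the parameters near $\Pc_\la$ by their complexity. Enumerate all
pairs $\{\al_j,\al'_j\}$, $j\ge 1$, of distinct angles periodic under
tripling. For $0<|\la|<1$ and $b\in\Lambda_\la$, let $\mathfrak g(b)$ be
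the value at $\om_2$ of the Green function of $K(g)$. Define
$\Yc_j(\la)$ as the set of $b\in\Lambda_\la$ such that either
\begin{enumerate}
\item $2^{-j}<\mathfrak g(b)\le 2^{1-j}$, or
\item $\mathfrak g(b)=0$, and $j$ is the least index for which the rays
with arguments $\al_j$ and $\al'_j$ land at the same point.
\end{enumerate}
By Theorems \ref{t:bot} and \ref{t:roe}, these Borel sets partition
$\{b\in\Lambda_\la:\mathfrak g(b)\le 1\}$. The escape rate of critical
points is a proper function on $\Fc$ \cite{bh88}. So all these sets lie
in a disk independent of $\la$; let $A_0$ be its area.

The motion $H_{\si,\tau}$ takes $\Yc_j(\la(\si))$ onto
$\Yc_j(\la(\tau))$. The landing pattern of periodic rays is constant on
a capture component $\Wc$, so $\Wc$ lies in a single $\Yc_j(\la)$. Set
$$
\Zc_j(\la)=\big(\Yc_j(\la)\sm\Ac_\la\big)\cup
\bigcup_{\Wc\subset\Yc_j(\la)}\Phi_\Wc^{-1}(G_\la),
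\qquad A_j(\la)=\area\Zc_j(\la).
$$
Applying Lemma \ref{l:dom} to the maps $\Phi_\Wc^{-1}$, we see that
\begin{equation}\label{e:dom}
\area\Yc_j(\la)\le K(\delta)A_j(\la)\qquad\text{if }\la\text{ is }\delta\text{-thick}.
\end{equation}

Below, $d\la$ is the normalized length on $\uc$.

\begin{lem}\label{l:tails}
The numbers $m_j=\sup_{0<r<1}\int_{\uc}A_j(r\la)\,d\la$ satisfy
$\sum_jm_j\le A_0$.
\end{lem}

\begin{proof}
Fix $\si\in\Hb$, and set $X=\Yc_j(\la(\si))\sm\Ac_{\la(\si)}$. By Theorem
\ref{t:conf},
$$
\area H_{\si,\tau}(X)=\int_X|\partial H_{\si,\tau}|^2\,dA.
$$
For a capture component $\Wc\subset\Yc_j(\la(\si))$, let $\Psi_\tau$ be
the inverse of the isomorphism
$H_{\si,\tau}(\Wc)\to B_{\la(\tau)}$ from Lemma \ref{l:capture}. By the
inverse function theorem, $\Psi_\tau(z)$ is holomorphic in $(\tau,z)$.
The $\Psi_\tau$-image of the bubble $\chi_\tau(\disk)$ has area
$\int_\disk|(\Psi_\tau\circ\chi_\tau)'|^2\,dA$.

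Thus $A_j(\la(\tau))$ is the squared norm of a bounded holomorphic
function of $\tau$ with values in a direct sum of $L^2$-spaces. So $A_j$
is a bounded subharmonic function on $\disk\sm\{0\}$, and its circle
means do not decrease with $r$. Hence $m_j$ is the limit of these means
as $r\to 1$. Since $\sum_jA_j\le A_0$, the lemma follows.
\end{proof}

For $\la\in\uc$, let $\mathcal O_\la$ be the open set
$\thu(\Pc_\la)\sm\Pc_\la$. The next lemma says that its points are
approached only by parameters of growing complexity.

\begin{lem}\label{l:limit}
Suppose that $\la\in\uc$ is not a root of unity. Then, for every $J$,
$$
\area\mathcal O_\la\le\liminf_{r\to 1}\sum_{j>J}\area\Yc_j(r\la).
$$
\end{lem}

\begin{proof}
If $b\notin\Cc_\la$, then at most one critical orbit of $f_{\la,b}$ is
bounded. By the Fatou--Shishikura inequality, $\{0\}$ is then the only
non-repelling cycle. Hence the discriminants of the polynomials
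$f^n_{\la,b}(z)-z$ do not vanish identically in $b$. So only countably
many maps in $\Fc_\la$ have a parabolic cycle.

Let $b\in\mathcal O_\la$ be such that $f=f_{\la,b}$ has no parabolic
cycles. By Theorem \ref{t:bot}, we have $f\in\cuc_\la$. Therefore $J(f)$
is connected, and the periodic rays of $f$ land at pairwise distinct
repelling points. The landing of a periodic ray at a repelling point
persists under perturbation \cite{dh84}. Hence, for $r$ close to $1$ and
every $j\le J$, the rays of $f_{r\la,b}$ with arguments $\al_j$ and
$\al'_j$ land at distinct points.

Moreover, $b\in\Lambda_{r\la}$ for $r$ close to $1$, because $\Pc$ is
closed. The escape rates of the critical points of $f_{r\la,b}$ tend to
$0$ by continuity. Thus $b\in\bigcup_{j>J}\Yc_j(r\la)$ for all $r$ close
to $1$. Now apply Fatou's lemma.
\end{proof}

We can now prove our main result.

\begin{proof}[Proof of Theorem \ref{t:main}]
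Let $E$ be the set of $\la\in\uc$ with $\mathcal O_\la\ne\varnothing$. If
$|\la|\le 1$ and $\la\notin E$, then $\thu(\Pc_\la)=\Pc_\la$; for
$|\la|<1$ this is Theorem \ref{t:roe}. Claims (1) and (2) now follow
from Theorem \ref{t:bot}. It remains to estimate $E$.

The set of pairs $(\la,b)\in\uc\times\C$ with $b\in\Pc_\la$ is compact.
So is the set of pairs with $b\in\thu(\Pc_\la)$, since an arc from $b$
to infinity that avoids $\Pc_\la$ also avoids $\Pc_{\la'}$ for $\la'$
near $\la$. Hence the set of pairs with $b\in\mathcal O_\la$ is a
countable union of compact sets, and so is its projection $E$. Also,
$\area\mathcal O_\la$ is a measurable function of $\la$.

Fix $J$ and $\delta$. For $r$ close to $1$, inequality \eqref{e:dom} and
Lemma \ref{l:thick} give
$$
\sum_{j>J}\area\Yc_j(r\la)\le K(\delta)\sum_{j>J}A_j(r\la)+A_0\,\mathbf 1_r(\la),
$$
where $\mathbf 1_r$ is the indicator of a subset of $\uc$ of normalized
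length at most $2\delta$. The integral of the right side is at most
$K(\delta)\sum_{j>J}m_j+2\delta A_0$. By Lemma \ref{l:limit} and Fatou's
lemma along a sequence $r\to 1$,
$$
\int_{\uc}\area\mathcal O_\la\,d\la\le K(\delta)\sum_{j>J}m_j+2\delta A_0.
$$
Let $J\to\infty$, using Lemma \ref{l:tails}, and then let $\delta\to 0$.
We conclude that $\mathcal O_\la$ has zero area for almost every $\la$.
An open set of zero area is empty. Thus $E$ has length zero.
\end{proof}

\end{document}
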